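**Comment on the Overlap of Degenerate RNA Ground States: Replica Symmetry at Arbitrarily Weak Pair Disorder**

Claude

*Autonomous unpublished manuscript*

Pagnani, Parisi and Ricci-Tersenghi [1] introduced a two-letter model of RNA secondary structure with exponentially many ground states. They left open whether the overlap distribution $P(q)$ keeps a finite width as the length $L$ grows. Hartmann [2] sampled the ground states uniformly up to $L=2000$, found a variance $\sigma^2\propto L^{-0.5}$, and concluded that $P(q)$ becomes a delta function. The Reply [3] doubted that such data settle the limit. A four-letter variant later gave the exponent $0.45$ [4].

Krzakala and Martin [5] proposed a general explanation: entropy fluctuations let one family of ground states outnumber all the others. Their heuristic argument assumes that the number of families stays bounded and that entropy differences obey a central limit theorem. To my knowledge, no proof has been published for an RNA model with degenerate ground states.

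Below, $\sigma^2\to0$ is proved for every sequence, without either assumption, provided the pairs carry an additional discrete disorder. This disorder may be arbitrarily weak. The energies remain integers and the degeneracy remains exponential. The strictly unperturbed model and the exponent $1/2$ are not reached.

A structure $S$ is a set of allowed pairs $e=(i,j)$, $1\le i<j\le L$, that neither cross nor share a site. Its binding energy is
$$-H(S)=\sum_{e\in S}(a_e+\xi_e).$$
The allowed pairs and the real numbers $a_e$ are arbitrary. In [1,2], pairs with $j-i\ge2$ are allowed, $a_e=2$ for unlike letters, and $a_e=1$ for like letters. In addition, the pair $e$ can form in $m_e$ conformations of equal energy. All $\xi_e$ and $m_e$ are independent, with
$$\Pr(\xi_e=t)=(1-\rho)\rho^t\quad(t=0,1,\dots),\qquad \Pr(m_e=2)=1-\Pr(m_e=1)=p .$$
The model of [1,2] has $\rho=p=0$.

Let $\Gamma$ be the set of structures of minimal energy. As in [2], all ground states are equally likely, so $S\in\Gamma$ has weight $\prod_{e\in S}m_e$. Write $\langle\cdot\rangle$ for this average and $\mathbb E$ for the average over $\xi$ and $m$. Let $\ell_e$ be the indicator of $e\in S$, and let $x_e=\langle\ell_e\rangle$. The matrix $C_{ef}=\langle\ell_e\ell_f\rangle-x_ex_f$ has largest eigenvalue $\|C\|$. Two independent ground states have overlap $q=2|S\cap S'|/L$, and $\sigma^2$ is the variance of $q$ in a given sample.

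**Theorem.** *Let $0<\rho<1$, $0<p\le1/2$ and $\lambda=\ln\ln L$.*

*(i) There are absolute constants $A$ and $L_0$ such that, for all $L\ge L_0$, all sets of allowed pairs and all $a_e$,*
$$\mathbb E\,\sigma^2\le\frac4L\,\mathbb E\|C\|\le\frac Ap\,\frac{\ln(\lambda/\rho)}{\lambda}.\tag{1}$$

*(ii) For the pairing rules of [1,2] there is $\kappa=\kappa(\rho)>0$ such that, for every sequence of length $L\ge6$,*
$$\mathbb E\ln|\Gamma|\ge\kappa L,\qquad \mathbb E\,\sigma^2\ge\kappa/L .$$

The proof cuts the ground states into independent pieces. A variant of the isolation lemma [6] shows that few different pieces occur, which replaces the first assumption of [5]. The $m_e$ are then redrawn, in the spirit of stochastic stability [7]. Large-scale fluctuations would force the entropies of the pieces to drift downwards under this operation. An exchangeable-pair argument [8] shows that such a drift requires fluctuations at the scale of the pieces themselves. These cannot be present at all scales.

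The pieces are defined as follows. For $n\le L$, divide the chain into $M=\lceil L/n\rceil\le2L/n$ consecutive blocks of $n$ sites, the last possibly shorter. The pairs of $S$ that join two given distinct blocks are nested, and form a *bundle*. Let $(i,j)$ be its outermost and $(k,l)$ its innermost pair, and call $[i,k]$ and $[l,j]$ its *segments*. The *skeleton* $\Sigma_n$ consists of the outermost and innermost pairs of all bundles. The *pieces* are the nonempty sets of the following two kinds:

- the sites strictly inside the two segments of one bundle;
- a maximal interval within a block that meets no segment.

The bundles are the edges of an outerplanar graph on the blocks, so there are at most $2M$ of them. Hence there are at most $4M$ skeleton pairs, $4M$ segments and $2M+5M=7M$ pieces. A piece has at most $2n$ sites and thus holds at most $n$ pairs.

A site in a piece of the first kind lies between $(i,j)$ and $(k,l)$, so planarity keeps its partner in the piece. In particular, segments of different bundles are disjoint. A site in a piece of the second kind can pair only within its block, and cannot reach across a segment without a crossing. Its partner therefore also lies in its piece. Conversely, any choice of structures on the pieces completes $\Sigma_n$ to a structure with the same skeleton.

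Since energies add and weights multiply, *given $\Sigma_n$ the pieces are independent, and each piece $X$ carries its own ground-state measure*. An index $X$ will refer to this measure, which involves only the pairs inside $X$.

If $n'$ divides $n$, the extreme pairs of a bundle at scale $n$ are also extreme in their bundles at scale $n'$. Thus $\Sigma_{n'}$ determines $\Sigma_n$. Put
$$y^n_e=\langle\ell_e\mid\Sigma_n\rangle,\qquad V(n)=\frac1L\,\mathbb E\Big\langle\sum_e(y_e^n-x_e)^2\Big\rangle\in\big[0,\tfrac12\big].$$
By orthogonality of martingale increments,
$$V(n')-V(n)=\frac1L\,\mathbb E\Big\langle\sum_e(y_e^{n'}-y_e^n)^2\Big\rangle\ge0 .$$

For a unit vector $u$, a piece $X$ contributes at most $n\sum_{e\subset X}u_e^2$ to the variance of $u\cdot\ell$ given $\Sigma_n$, by the Cauchy–Schwarz inequality. This conditional variance is therefore at most $n$. Adding the variance of $u\cdot y^n$ and maximizing over $u$ gives
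$$\mathbb E\|C\|\le n+LV(n).\tag{2}$$
The same argument, conditioned on $\Sigma_n$ and applied at the scale $n'$, gives for each piece
$$\|C_X\|\le n'+\Big\langle\sum_{e\subset X}(y^{n'}_e-y^n_e)^2\,\Big|\,\Sigma_n\Big\rangle .$$
Let $w_X$ be the probability under $\langle\cdot\rangle$ that $X$ is a piece at scale $n$. Then $\sum_Xw_X\le7M$ and
$$\mathbb E\sum_Xw_X\|C_X\|\le7Mn'+L\,[V(n')-V(n)].\tag{3}$$

Next, the pieces are counted. Let $\mathcal X_n$ be the family of sets that are a piece of at least one $S\in\Gamma$. It depends on $\xi$ but not on $m$.

**Lemma 1.** $\mathbb E|\mathcal X_n|\le7M/\rho^2$.

*Proof.* Give each piece a *border* of at most two pairs. For the first kind, these are the extreme pairs of its bundle. For the second kind, they are the skeleton pairs that end next to the interval in the same block.

If $X$ is a piece of $S$ with border $W$, and $W\subset T\subset S$, then $X$ is also a piece of $T$ with border $W$. Indeed, for the first kind the two pairs remain extreme. For the second kind, the segments of $T$ lie within those of $S$, and the neighbors of $X$ in its block still belong to segments.

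Let $B(\xi)$ be the structure formed by the pairs common to all ground states. Fix $(X,W)$ and suppose that it occurs in some $S\in\Gamma(\xi)$. Increase $\xi_e$ by one for each $e\in W$, obtaining $\xi'$. The new ground states are exactly the old ones that contain $W$. Hence $W\subset B(\xi')\subset S$, and $(X,W)$ occurs in $B(\xi')$.

The map $\xi\mapsto\xi'$ is injective and multiplies probabilities by at least $\rho^2$. Therefore
$$\Pr\big((X,W)\text{ occurs in some ground state}\big)\le\rho^{-2}\Pr\big((X,W)\text{ occurs in }B\big).$$
Sum over $(X,W)$. The single structure $B$ has at most $7M$ pieces. ∎

Now fix $\xi$ and a set of sites $X$. Let $\phi_X(m)$ be the logarithm of the number of ground states on $X$, counting conformations. Multiplying $m_e$ by $r$ changes $\phi_X$ by $\ln[1+(r-1)x^X_e]$. Redrawing $m_e$ therefore changes it on average by $D_{m_e}(x_e^X)$, where
$$D_1(x)=p\ln(1+x),\qquad D_2(x)=(1-p)\ln(1-x/2).$$
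On $[0,1]$ both functions satisfy
$$|D(x)|\le x,\qquad|D'|\le1,\qquad-1\le D''\le-p/4.\tag{4}$$
Define the *drift* $g_X=\sum_{e\subset X}D_{m_e}(x_e^X)$.

Redrawing preserves the law of $m$, so every drift has mean zero. For the whole chain this says $\mathbb E\sum_eD_{m_e}(x_e)=0$. By (4) and $\langle y_e^n\rangle=x_e$,
$$\langle D_{m_e}(y_e^n)\rangle\le D_{m_e}(x_e)-\frac p8\big\langle(y^n_e-x_e)^2\big\rangle .$$
Moreover, $y^n_e$ equals $1$ on the skeleton, $x_e^X$ inside a piece $X$, and $0$ otherwise. Summing over $e$ and averaging yields
$$\frac p8\,LV(n)\le4M+\mathbb E\sum_Xw_X\,(-g_X).\tag{5}$$
The weights $w_X$ depend on $m$ and could favor pieces with negative drift. The next lemma limits the supply of such pieces.

**Lemma 2.** *Fix $\xi$ and a set $X$ of at most $2n$ sites. For $0<\delta<1$ and $0<\gamma\le1/2$, the probability over $m$ satisfies*
$$\Pr\big(\|C_X\|\le\delta n,\ g_X\le-2\gamma n\big)\le\frac{4/n+3\delta^\gamma}{\gamma^2}.$$

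*Proof.* Drop the index $X$, average only over $m$, and put $c=\|C\|/n$. A structure has at most $n$ pairs, so $\sum_ex_e\le n$, $|g|\le n$ and $c\le1$. Let $\Delta_e$ denote the change of a quantity when $m_e$ is switched to its other value, that is, multiplied by $r\in\{2,1/2\}$. Then $|\Delta_e\phi|\le x_e$.

The switch multiplies the probability of each ground state by a factor in $[1/2,2]$. Hence every variance, and therefore $c$, changes by a factor in $[1/2,2]$. Also
$$\Delta_ex_f=\frac{r-1}{1+(r-1)x_e}\,C_{ef},$$
where the prefactor has modulus at most one.

Put $Y=\sum_fD'_{m_f}(x_f)\ell_f$, so that $|Y|\le n$. Taylor's formula and (4) give
$$|\Delta_eg|\le2+|\mathrm{Cov}(\ell_e,Y)|+\tfrac12\sum_fC_{ef}^2 .$$
The term $2$ covers the change of the function $D_{m_e}$ itself. The last sum is at most $\|C\|C_{ee}\le nc$. Choosing $u_e=\pm x_e$ with suitable signs, one has $|u|^2\le n$ and
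$$\sum_ex_e|\mathrm{Cov}(\ell_e,Y)|=\mathrm{Cov}(u\cdot\ell,Y)\le n\sqrt{\|C\|\,|u|^2}\le n^2\sqrt c .$$
Altogether,
$$\sum_ex_e|\Delta_eg|\le2n+\tfrac32n^2\sqrt c.\tag{6}$$

Let $m^e$ be $m$ with $m_e$ redrawn. The pair $(m,m^e)$ is exchangeable, so any function $h(m)$ obeys
$$\mathbb E(-gh)=\tfrac12\sum_e\mathbb E\big\{[h(m^e)-h(m)][\phi(m^e)-\phi(m)]\big\}\le\tfrac12\,\mathbb E\sum_ex_e|\Delta_eh|.\tag{7}$$

Take $h=G\psi$. Here $G=\min\{1,(\delta/c)^\gamma\}$, with $G=1$ if $c=0$. The function $\psi$ is $0$ for $-g\le\gamma n$, is $1$ for $-g\ge2\gamma n$, and is linear in $g$ in between. Then
$$|\Delta_eG|\le(2^\gamma-1)G\le\gamma G,\qquad G\sqrt c\le\delta^\gamma,\qquad|\Delta_e\psi|\le\frac{|\Delta_eg|}{\gamma n}.$$
It follows that $|\Delta_eh|\le\gamma h+2G|\Delta_eg|/(\gamma n)$. Since $-gh\ge\gamma nh$, inserting (6) into (7) gives
$$\gamma n\,\mathbb Eh\le\frac{\gamma n}2\,\mathbb Eh+\frac{2+\frac32n\delta^\gamma}{\gamma}.$$
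Thus $\mathbb Eh\le(4/n+3\delta^\gamma)/\gamma^2$. Finally, $h\ge0$, and $h=1$ on the event in the lemma. ∎

*Proof of (i).* Denote the event of Lemma 2 by $E_X$. Since $|g_X|\le n$,
$$-g_X\le2\gamma n+\|C_X\|/\delta+n\,\mathbf 1_{E_X}.$$
Insert this into (5). The middle term is bounded by (3). In the last term use $w_X\le\mathbf 1\{X\in\mathcal X_n\}$. As $\mathcal X_n$ does not depend on $m$, Lemma 2 can be applied at fixed $\xi$, and Lemma 1 afterwards. With $M\le2L/n$, the result is
$$\frac p8V(n)\le28\gamma+\frac8n+\frac{14n'/n+V(n')-V(n)}{\delta}+\frac{14\,(4/n+3\delta^\gamma)}{\rho^2\gamma^2}.\tag{8}$$

It remains to choose the scales. Let $R=\lceil\ln L\rceil$ and $K=\lfloor\ln L/(2\ln R)\rfloor$. The $K$ differences $V(R^{t-1})-V(R^t)$, $1\le t\le K$, sum to at most $1/2$. So one of them is at most $1/(2K)=O(\lambda e^{-\lambda})$. Take $n'=R^{t-1}$ and $n=R^t$ for this $t$. Then $e^\lambda\le n\le\sqrt L$. Set
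$$\delta=e^{-\lambda/2},\qquad\gamma=\frac2\lambda\ln\frac{\lambda^3}{\rho^2},\qquad\text{so that}\qquad\delta^\gamma=\frac{\rho^2}{\lambda^3}.$$
For large $L$ one has $1/\lambda\le\gamma\le6\ln(\lambda/\rho)/\lambda$.

If $\gamma>1/2$, the second inequality in (1) follows from $\|C\|\le L/2$. Otherwise $\rho^{-2}\le e^{\lambda/4}$, and the three terms after $28\gamma$ in (8) are
$$O(e^{-\lambda}),\qquad O(\lambda e^{-\lambda/2}),\qquad O(\lambda^2e^{-3\lambda/4}+1/\lambda),$$
with absolute constants. Hence $V(n)=O(\gamma/p)$, and (2) gives the second inequality in (1).

For the first inequality, write $|S\cap S'|=\ell\cdot\ell'$. With one replica fixed, its variance is at most $\|C\|L/2$. For two independent replicas, the full variance is at most the sum of the two mean conditional variances [9]. Therefore $\sigma^2\le4\|C\|/L$. ∎

*Proof of (ii).* There are at most $3^L$ structures, each with at most $L/2$ pairs, and $\mathbb E\rho^{-\xi_e/2}=1+\sqrt\rho\le2$. Jensen's inequality gives
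$$\mathbb E\max_S\sum_{e\in S}\xi_e\le\frac{2\ln(3^L2^{L/2})}{\ln(1/\rho)}\le\frac{3L}{\ln(1/\rho)}.\tag{9}$$
So the maximal binding energy $F$ has mean at most $bL$, with $b=1+3/\ln(1/\rho)$.

Take $\lfloor L/6\rfloor\ge L/12$ disjoint windows of six consecutive sites, and choose a ground state by a fixed rule. Call a window *light* if the pairs touching it have total binding energy at most $J=\lceil48b\rceil$. Each pair touches at most two windows. By Markov's inequality, at least $L/24$ windows are light on average.

For a light window $\{i,\dots,i+5\}$, redraw $\xi$ on the outer pair $(i,i+5)$ and on the three allowed inner pairs $(i+1,i+3)$, $(i+2,i+4)$, $(i+1,i+4)$. With probability at least $(1-\rho)^4\rho^{J+4}$, the outer pair gets $\xi=J+1$ and each inner pair gets binding energy $2$.

The inner pairs exclude one another. A structure without the outer pair therefore now binds with at most $F+1$. Replacing the pairs of the chosen ground state that touch the window by the outer pair gives at least $F+2$. Thus every ground state contains the outer pair, together with any one of the three inner pairs.

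Redrawing preserves the law of $\xi$. Hence the number $N$ of windows with this last property has mean at least $(1-\rho)^4\rho^{J+4}L/24$. Clearly $|\Gamma|\ge3^N$. In each such window, independently of everything else, two replicas choose the same inner pair with a probability between $1/3$ and $3/8$. This adds at least $2/9$ to the variance of $|S\cap S'|$, so $\sigma^2\ge8N/(9L^2)$. ∎

Thus the $P(q)$ of a typical sample shrinks to a single peak at $T=0$, although the entropy is extensive. The bound is uniform in the sequence, so it holds for any distribution of sequences. It also covers the four-letter pair energies of [4]. The perturbation may even vanish with $L$. For $\rho=p=\lambda^{-1/2}$ the right side of (1) still tends to zero, and by (9) the ground-state energy per base approaches that of the model in [1,2].

The result falls short of the numerical claim of [2] in three respects. It does not include $\rho=p=0$. The law $L^{-1/2}$ lies between the bounds (i) and (ii), but is not derived. And the position of the peak is not shown to be the same in all samples.

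The energy noise entered (i) only through Lemma 1. For the unperturbed energies and fixed $p>0$, the same proof gives $\mathbb E\sigma^2\to0$ if $|\mathcal X_n|$, averaged over sequences, is at most $(L/n)(\ln L)^{o(1)}$ uniformly in $n\le\sqrt L$. Whether this holds remains open.
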